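\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\rb}{r_{\mathrm b}}
\newcommand{\rc}{r_{\mathrm c}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\bf\LARGE A Positive Energy Theorem for Holographic BCFT\\[2mm] with Defects on the Brane}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove a sharp lower bound on the energy of the gravity dual of a BCFT on a strip, in BCFT dimension $2\le d\le 7$. The two End-of-the-World branes may have different tensions of either sign, and they are joined by defects. The bound applies to maximal initial data with compact interior in which the transverse torus does not contract. It assumes no symmetry and allows arbitrary matter of non-negative energy density in the bulk, on the branes and on the defects. The bound is given by one integral formula, and we construct the static solutions that attain it. In $d=2$ this shows that the saddle of Miyaji and Murdia minimizes the energy. When the sum of the tensions is negative and the defect is heavy, the minimum is positive and the Casimir force is repulsive. Without a defect, the result is the analogue of the Horowitz--Myers conjecture for the conventional AdS/BCFT model.
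\end{abstract}

\tableofcontents

\section{Introduction}

In the bottom-up approach to AdS/BCFT \cite{KR,Tak,FTT}, each conformal boundary continues into the bulk as an End-of-the-World (EOW) brane. For a strip with identical boundaries, the candidate ground state is a region of the AdS soliton bounded by one smooth brane \cite{FTT,Miao}. Branes of different tension cannot join in this way. Following earlier work on intersecting branes \cite{Geng}, Miyaji and Murdia \cite{MM}, and independently Biswas et al.\ \cite{BKSS}, joined them along a defect that fixes the internal angle to a value $\theta_0$. For a $2$d BCFT on a strip of width $L$ they obtained
\begin{equation}\label{eq:MM}
E=-\frac{c\,\alpha_0^2}{6\pi L},\qquad
\cos2\alpha_0=\frac{\cos\theta_0+\TT_1\TT_2}{\sqrt{(1-\TT_1^2)(1-\TT_2^2)}},
\end{equation}
where $\TT_i$ are the dimensionless tensions. These junctions have recently been tested against crossing symmetry \cite{FHKT}. In general dimension, Ding, Liu and Miao \cite{DLM} realized mixed boundary conditions with a brane-localized scalar \cite{Kanda} and found a repulsive Casimir force. Among static, translation invariant solutions, they showed that brane matter obeying the null energy condition weakens the attraction in $d=2$. For $d\ge3$ they proved this for a massless scalar at negative tension and checked it numerically at other tensions.

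All of these energies are evaluated on symmetric solutions. To identify one of them with the lowest eigenvalue, one has to know that no other geometry lies below it. In the absence of branes this is the Horowitz--Myers conjecture \cite{HM}, which Brendle and Hung proved for $d\le7$ \cite{BH}. A brane of zero tension is related to their setting by doubling, but a brane with tension is not. The positive mass theorem of \cite{AdL} does allow a boundary, but it concerns the half-space, where there is no Casimir energy. We are not aware of an earlier sharp bound for general initial data on the strip with non-zero tension or with a defect.

In this paper we prove such a bound. The results are the following.
\begin{itemize}
\item We extend the solutions of \cite{MM,BKSS} to every $d$ and compute their energy $E_0$, given in \eqref{eq:w} and \eqref{eq:E0}. The family contains a repulsive branch with $E_0>0$.
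\item Our main result is that $E\ge E_0$ for general maximal initial data in $2\le d\le7$, with any number of defects and any matter of non-negative energy density. The hypotheses are listed in section \ref{sec:dual}.
\item As a special case, the inequality checked numerically in \cite{DLM} holds for every tension and every $d$.
\item The theorem requires the defect tension to be at least a critical value, and we show by an example that this cannot be relaxed. For $d\ge3$ and a nearly critical defect, the conventional solution with two identical boundaries can fail to be the ground state.
\end{itemize}

The outline of the proof follows \cite{BH}. From that paper we take the reduction to a surface by free boundary minimal slicing, which goes back to \cite{SY}, as well as the radial weight and its normalization by the depth of the surface. We treat corners as concentrated mean curvature, as in \cite{Gromov}. The new part is the inequality on the surface. A brane of positive tension bends back towards the AdS boundary, so the ordinary distance from the cutoff is not the right radial coordinate. We replace it by a distance in which travel along the brane is discounted at a self-consistently determined rate, and in which the defect may act as a second source.

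Section \ref{sec:dual} defines the initial data and their energy. Section \ref{sec:strip} constructs the static solutions and states the theorem, which is proved in section \ref{sec:proof}. Section \ref{sec:light} treats light defects, and section \ref{sec:disc} lists open questions. Two geometric lemmas are proved in the appendices.

\section{Gravity Dual}\label{sec:dual}

The BCFT lives on $\mathbb R_t\times\Omega$, where $\Omega=[0,L]_x\times\mathbb T^{d-2}_y$ and the flat torus has volume $V$. For $d=2$ we put $V=1$. With unit AdS radius, and omitting the terms at the AdS boundary, the Euclidean action is
\begin{equation}
I=-\frac1{16\pi G_N}\int\big(R+d(d-1)\big)
-\frac1{8\pi G_N}\sum_{i=1,2}\int_{\Sigma_i}\big(K-(d-1)\TT_i\big)
-\frac1{8\pi G_N}\int_\Gamma(\theta_0-\theta)+I_{\rm matter}.
\end{equation}
Here $\theta$ is the internal angle at the defect $\Gamma$. Without matter, the brane and defect equations are $K_{\alpha\beta}=\TT_ih_{\alpha\beta}$ and $\theta=\theta_0$. We order the tensions as $-1<\TT_1\le\TT_2<1$ and define
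\begin{equation}
\vartheta_i=\arccos(-\TT_i),\qquad m=\pi-\theta_0,\qquad
\theta_-=|\pi-\vartheta_1-\vartheta_2|,\qquad \theta_+=\pi-(\vartheta_2-\vartheta_1).
\end{equation}
Thus $\vartheta_i$ is the angle between $\Sigma_i$ and the AdS boundary, and $m/8\pi G_N$ is the defect tension.

Consider a maximal slice $(M,g)$ that meets the branes orthogonally. A moment of time symmetry is an example. The Hamiltonian constraint says that $R_g+d(d-1)$ is the squared extrinsic curvature of the slice plus $16\pi G_N$ times the bulk energy density. Let $H$ be the mean curvature of $\partial M$ with respect to the outward normal. The time-time component of the brane equation says that $H-(d-1)\TT_i$ is $8\pi G_N$ times the energy density of the brane matter. In the same way, $\theta_0-\theta$ measures the matter on the defect. Non-negative energy densities therefore give
\begin{equation}\label{eq:constraints}
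R_g\ge-d(d-1),\qquad H\ge(d-1)\TT_i\ \ \text{on }\Sigma_i,\qquad 0<\theta\le\theta_0\ \ \text{on }\Gamma .
\end{equation}

\subsection{Initial Data and Their Energy}

We call a smooth, connected, orientable Riemannian $d$-manifold with corners \emph{admissible} if it obeys \eqref{eq:constraints} and the following conditions.
\begin{enumerate}
\item The boundary consists of finitely many faces, labelled $1$ or $2$. They meet along disjoint compact edges, and each edge separates a face $1$ from a face $2$. We also allow the conventional model, with $\TT_1=\TT_2$, $\theta_0=\pi$, no labels and no edges.
\item Outside a compact set, $M$ is a region $0<z<z_1$, $x_1(z,y)\le x\le x_2(z,y)$, where $x=x_i$ has label $i$ and
\begin{equation}
\begin{gathered}
g=z^{-2}\big(\d z^2+\d x^2+\d y^2+z^dq+\dots\big),\\
x_1=z\cot\vartheta_1+c_1(y)z^d+\dots,\qquad x_2=L-z\cot\vartheta_2+c_2(y)z^d+\dots .
\end{gathered}
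\end{equation}
The tensor $q(x,y)$ and the functions $c_i$ are smooth, and the corrections to $g$ have no $\d z$ components. The omitted terms are $o(z^d)$, with first derivatives $o(z^{d-1})$.
\item The coordinate $y$ extends to a smooth map $M\to\mathbb T^{d-2}$.
\end{enumerate}
The last condition is empty for $d=2$ and is also imposed in \cite{BH}. It excludes fillings in which a transverse circle contracts, whose energy depends on the size of that circle. The topology is otherwise arbitrary.

A level set of $z$, viewed as a boundary of the region of larger $z$, has mean curvature and internal angles with the branes of the form
\begin{equation}\label{eq:eb}
H=d-1-e(x,y)\,z^d+o(z^d),\qquad \vartheta_i+b_i(y)\,z^{d-1}+o(z^{d-1}),
\end{equation}
where $e=\frac d2\operatorname{tr}q$. The Brown--York energy, including the corner term \cite{Hayward}, is
\begin{equation}\label{eq:E}
E=\frac{V\EE}{8\pi G_N},\qquad V\EE:=\int_\Omega e+\sum_{i=1,2}\int_{\mathbb T^{d-2}}b_i .
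\end{equation}
When $c_i=0$ we have $b_i=0$, and \eqref{eq:E} is the usual integral of the holographic energy density.

\section{BCFT on a Strip}\label{sec:strip}

In this section we construct the static solutions, compute their energy, and state the theorem. We assume $0<\theta_0\le\theta_+$.

\subsection{Bulk Geometry}

We start from the vacuum metrics
\begin{equation}\label{eq:metric}
\d s^2=\frac1{z^2}\Big(-\d t^2+\frac{\d z^2}{F^2}+F^2\d x^2+\d y^2\Big),\qquad F^2=1-\mu z^d,\qquad\mu=\pm1 .
\end{equation}
For $\mu=1$ this is the AdS soliton. If its tip $z=1$ lies inside the spacetime, $x$ has period $4\pi/d$ around it. For $\mu=-1$ the branes will remove the region of large $z$. In terms of the proper radial distance $r$, which grows towards the AdS boundary, $F=\tanh(rd/2)$ for $\mu=1$ and $F=\coth(rd/2)$ for $\mu=-1$. Setting $\Phi=z^{1-d}$, we have in both cases
\begin{equation}\label{eq:FPhi}
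F'=\frac d2(1-F^2),\qquad \Phi'=(d-1)F\Phi .
\end{equation}

Take a hypersurface that is invariant along $t$ and $y$. Let $a$ be its internal angle with a level set of $z$, measured on the side of larger $z$. Its principal curvatures are
\begin{equation}\label{eq:Y}
Y:=-F\cos a\quad\text{along }t\text{ and }y,\qquad Y-z\frac{\d Y}{\d z}\quad\text{in the remaining direction}.
\end{equation}
The brane equation is therefore $Y=\TT_i$, or
\begin{equation}
a=a_i(r):=\arccos\big(-\TT_i/F(r)\big).
\end{equation}
For $\mu=1$ each brane has two mirror branches, which join at the turning point $F=|\TT_i|$. We set $a_i=\pi$ when $F<\TT_i$, and $a_i\equiv\pi/2$ when $\TT_i=0$. Whenever $F\ge\max(0,-\TT_1)$, the functions $a_i$ are then continuous and obey
\begin{equation}\label{eq:aprop}
a_1\le a_2,\qquad \TT_i+F\cos a_i\ge0 .
\end{equation}

Let the defect lie at $r=r_*$, where $F=F_*$, and let $\rb$ be the smallest value of $r$ in the spacetime. There are three ways to join the branes. For each we record a continuous function $\Theta_0(r)$ on $[\rb,\infty)$. Up to a piecewise constant, it is the sum of the angles $a_i$ over the branches present at level $r$. In every case
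\begin{equation}
\Theta_0=a_1+a_2-m\quad\text{for }r\ge r_*,\qquad \Theta_0(\infty)=\vartheta_1+\vartheta_2-m .
\end{equation}

\medskip\noindent\textbf{Case A: Neither brane turns.}
The defect is the deepest point, so $\rb=r_*$. The condition $\theta=\theta_0$ reads $a_1+a_2=m$ at $r_*$. We also count $\TT_1=\TT_2=0$ under this case. The geometry is then a wedge of angle $\theta_0$ with the defect at the tip, and $F_*=0$.

\medskip\noindent\textbf{Case B: Only $\Sigma_1$ turns.}
The brane $\Sigma_2$ descends to the defect. From there $\Sigma_1$ continues downwards, turns, and returns to the AdS boundary. The condition is $a_2-a_1=m$ at $r_*$. We have $F(\rb)=\max(0,-\TT_1)$, and $\Theta_0=2a_1$ for $r\le r_*$.

\medskip\noindent\textbf{Case C: Both branes turn.}
Both branes rise towards the defect. The condition is $2\pi-a_1-a_2=m$ at $r_*$. Again $F(\rb)=\max(0,-\TT_1)$, and now $\Theta_0=2a_1+2a_2-2\pi$ for $r\le r_*$.

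\medskip
To see which case occurs, put $F_t=\max_i|\TT_i|$ and let $m_t$ be the value of $a_2-a_1$ at $F_t$. For $F>F_t$ we have $\d a_i/\d F=-\TT_i/(F\sqrt{F^2-\TT_i^2})$, which is odd and decreasing in $\TT_i$. This has three consequences.
\begin{itemize}
\item The difference $a_2-a_1$ decreases from $m_t$ at $F_t$ to $\vartheta_2-\vartheta_1$ at $F=1$. So case B covers $\vartheta_2-\vartheta_1<m\le m_t$, with $\mu=1$. If $\TT_2=-\TT_1>0$, then $m_t=\pi$.
\item If $\TT_1+\TT_2<0$, then $a_1+a_2$ increases from $m_t$ at $F_t$ to $\pi$ at $F=\infty$. So case A covers $m>m_t$. It has $\mu=1$ for $\theta_0>\theta_-$ and $\mu=-1$ for $\theta_0<\theta_-$. At $\theta_0=\theta_-$ the solution consists of two intersecting planes in Poincar\'e AdS, and $E=0$.
\item If $\TT_1+\TT_2>0$, then $2\pi-a_1-a_2$ increases from $m_t$ at $F_t$ to $\pi-\theta_-$ at $F=1$. So case C covers $m_t<m<\pi-\theta_-$, with $\mu=1$.
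\end{itemize}
We regard $\theta_0=\theta_+$ as case B with $r_*=\infty$. This is the smooth solution with the single brane $\Sigma_1$. For $\mu=1$, the monotonicity of $a_2-a_1$ also gives
\begin{equation}\label{eq:order}
a_2-a_1\le m\ \ \text{for }r\ge r_*\ \text{(all cases)},\qquad
a_2-a_1\ge m\ \ \text{for }F_t\le F\le F_*\ \text{(case B)} .
\end{equation}
Each of the three conditions at the defect implies $\cos^2a_1+\cos^2a_2-2\cos a_1\cos a_2\cos m=\sin^2m$. Hence
\begin{equation}\label{eq:Fstar}
F_*^2=\frac{\TT_1^2+\TT_2^2+2\TT_1\TT_2\cos\theta_0}{\sin^2\theta_0},
\end{equation}
which is the expression found in \cite{MM} for $d=2$.

\subsection{Width and Energy}

Each branch changes the $x$-extent of the spacetime at a given level by
\begin{equation}
-\cot a_i\,\frac{\d z}{F^2}=\frac{2\mu}{d}\,\Phi\,\d a_i .
\end{equation}
At $\rb$ the extent is $\frac2d\Theta_0(\rb)$, which vanishes unless $\rb$ is the tip. The width of the strip is therefore $L=\mu w$, where
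\begin{equation}\label{eq:wdef}
\frac d2\,w:=\Phi(\rb)\Theta_0(\rb)+\int_{\rb}^\infty\Phi\,\d\Theta_0=\lim_{r\to\infty}J(r),\qquad
J(r):=\Phi(r)\Theta_0(\infty)-\int_{\rb}^r\Phi'\Theta_0 .
\end{equation}
The second equality is an integration by parts, using $\Theta_0-\Theta_0(\infty)=O(z^d)$.

We should check that the branes do not cross elsewhere. The $x$-distance between two given branches is monotonic in $r$. If $\TT_1+\TT_2<0$, it grows from zero towards the AdS boundary, so the solution always exists. If $\TT_1+\TT_2\ge0$, the distance between a branch of $\Sigma_1$ and a branch of $\Sigma_2$ does not decrease with depth. The distance between the two branches of $\Sigma_1$ then runs monotonically to its non-negative value at $\rb$. So in this case the solution exists precisely when $w>0$.

For the smooth solution of tension $\TT=-\cos\vartheta$, substitute $\sin a=\sin\vartheta\cos\phi$ in \eqref{eq:wdef}. Then $|\d a|=z^{d/2}\d\phi$ and $z^{-d}=1+\cot^2\vartheta/\sin^2\phi$. The known width \cite{FTT,Miao} takes the form
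\begin{equation}\label{eq:wT}
w_\TT=\frac{2\pi}d-\frac{2\sgn\TT}{d}\int_0^\pi\bigg[\Big(1+\frac{\TT^2}{(1-\TT^2)\sin^2\phi}\Big)^{\frac{d-2}{2d}}-1\bigg]\d\phi .
\end{equation}
This equals $\pi$ for $d=2$ and is strictly decreasing in $\TT$ for $d\ge3$.

Now we vary $\theta_0$. At fixed $r$, the derivative $\partial\Theta_0/\partial\theta_0$ is $1$ for $r>r_*$ and $0$ for $r<r_*$. Moreover, $\Theta_0(\rb)=0$ whenever $\rb$ moves. So \eqref{eq:wdef} gives $\d w/\d\theta_0=\frac2d\Phi(r_*)$. Using \eqref{eq:Fstar}, we obtain
\begin{equation}\label{eq:w}
w(\theta_0)=w_{\TT_1}-\frac2d\int_{\theta_0}^{\theta_+}
\bigg|1-\frac{\TT_1^2+\TT_2^2+2\TT_1\TT_2\cos\theta}{\sin^2\theta}\bigg|^{-\frac{d-1}d}\d\theta .
\end{equation}

If $\TT_1+\TT_2\ne0$, then $r_*\to\infty$ as $\theta_0\to\theta_-$. For $\TT_1+\TT_2<0$, \eqref{eq:wdef} shows that $w\to0$ from both sides, so \eqref{eq:w} also holds on the branch $\mu=-1$. For $\TT_1+\TT_2>0$ it gives
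\begin{equation}\label{eq:wminus}
w(\theta_-)=w_{\TT_1}+w_{\TT_2}-\frac{4\pi}d=w_{\TT_1}-w_{-\TT_2}\le0,
\end{equation}
and we take \eqref{eq:w} as the definition of $w$ for $\theta_0\le\theta_-$.

Finally, the level sets of \eqref{eq:metric} at fixed $t$ have $H=(d-1)F+\frac d2(F^{-1}-F)$. Hence $e=-\mu/2$, and $b_i=0$. The combination $L^{d-1}E/V$ is scale invariant, so the solution of any width $L$ has
\begin{equation}\label{eq:Estatic}
E=-\frac{V\sgn(w)|w|^d}{16\pi G_NL^{d-1}} .
\end{equation}

\subsection{BCFT Spectrum}

We can now state the main result.

\medskip\noindent\textbf{Theorem.}
{\it Let $2\le d\le7$ and $0<\theta_0\le\theta_+$, and let $w$ be given by \eqref{eq:w}. Every admissible $(M,g)$ satisfies}
\begin{equation}\label{eq:E0}
E\ \ge\ E_0:=-\frac{V}{16\pi G_NL^{d-1}}\times
\begin{cases}
\sgn(w)\,|w|^d, & \TT_1+\TT_2<0,\\[1mm]
\max(w,0)^d, & \TT_1+\TT_2\ge0 .
\end{cases}
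\end{equation}
{\it The bound holds in every $d$ for warped products $g=g_2+\sum_je^{2\varphi_j}\d y_j^2$ over a surface.}

\medskip
By \eqref{eq:Estatic}, the static solution attains the bound whenever $\TT_1+\TT_2<0$ or $w>0$. The one exception is $\theta_0=\theta_+$ with $\TT_1\ne\TT_2$. There the solutions with $\theta\uparrow\theta_+$ approach the bound. When $\TT_1+\TT_2\ge0$ and $w\le0$, the bound is $E_0=0$. This is the energy of two disconnected branes in Poincar\'e AdS. That solution has a non-compact interior, and the theorem says that no admissible geometry lies below it.

\medskip\noindent\textbf{Two dimensions.}
For $d=2$ the integral \eqref{eq:w} is elementary. If $\theta_0\ge\theta_-$, it gives $w=2\alpha_0$, and with $c=3/2G_N$ the bound $E_0$ is \eqref{eq:MM}. The saddle of \cite{MM,BKSS} is therefore a global minimum among admissible data. If $\TT_1+\TT_2<0$ and $\theta_0<\theta_-$, then $\cosh w$ replaces $\cos2\alpha_0$. Writing $E=\frac\pi L(h-\frac c{24})$, we find
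\begin{equation}
h\ge\frac c{24}\bigg[1+\frac1{\pi^2}\operatorname{arccosh}^2\frac{\cos\theta_0+\TT_1\TT_2}{\sqrt{(1-\TT_1^2)(1-\TT_2^2)}}\bigg].
\end{equation}
Every admissible state of this sector thus lies above the black hole threshold. Intersections of negative tension branes above the threshold were noticed in \cite{BDM}.

\medskip\noindent\textbf{The conventional model.}
For $\TT_1=\TT_2=\TT$ and $\theta_0=\pi$ we have $w=w_\TT$. In particular, consider a region of the soliton with tip at $z=z_h$, bounded by a connected brane that carries a static massless scalar. This is an admissible warped product, with $E=-VL/(16\pi G_Nz_h^d)$. The theorem gives $L/z_h\le w_\TT$ for every tension and every $d$. This is inequality (3.17) of \cite{DLM}.

\section{Proof of the Lower Bound}\label{sec:proof}

In this section we prove the theorem. We first reduce the problem to a surface. We then construct a radial function on that surface and compare it, level by level, with the static solution.

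\subsection{Reduction to a Surface}

Fix constants $\eta\ge0$ and $\Lambda\ge d$. For small $\epsilon>0$ we will find a compact, connected, orientable surface $S$ with smooth boundary, and a function $H$ on $\partial S$, with the following properties.
\begin{itemize}
\item[(S1)] Let $K_S$ be the Gauss curvature and $\kappa$ the geodesic curvature of $\partial S$. Every positive Lipschitz function $f$ obeys
\begin{equation}
\oint_{\partial S}(H-\kappa)f\le\int_S\Big(K_Sf+\frac{d(d-1)}2f+\frac{d-2}{2(d-1)}\frac{|\nabla f|^2}f\Big).
\end{equation}
\item[(S2)] One component $\gamma$ of $\partial S$ consists of four consecutive arcs $I_0,I_2,I_*,I_1$. We have $H\ge(d-1)\TT_1$ on $\partial S$, $H\ge(d-1)\TT_2$ on $I_2$, and $\int_{I_*}(H-\Lambda)\ge m-\epsilon^d$.
\item[(S3)] As $\epsilon\to0$, we have $\epsilon|I_0|\ge L-o(1)$ and
\begin{equation}
\int_{I_0}\big(H-(d-1)-\eta\epsilon^d\big)\ge2\pi-\vartheta_1-\vartheta_2-\big(\EE+\eta L+o(1)\big)\epsilon^{d-1}.
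\end{equation}
\end{itemize}

\noindent\textbf{The cutoff.}
For $d=2$ we cut $M$ at $z=\epsilon$. For $d\ge3$ we take $\eta'>\eta$ and solve
\begin{equation}
\nabla^2u=e+\eta'\ \ \text{in }\Omega,\qquad \partial_\perp u=\tfrac12(\EE+\eta'L)-b_i\ \ \text{on }\partial\Omega,
\end{equation}
where $\partial_\perp$ is the outward normal derivative. The solvability condition is exactly \eqref{eq:E}. We extend $u$ smoothly past $\partial\Omega$ and cut $M$ along $z=\epsilon+\epsilon^{d-1}u$.

Compared with \eqref{eq:eb}, this adds $\epsilon^d\nabla^2u$ to the mean curvature and $\epsilon^{d-1}\partial_\perp u$ to the angles. Terms quadratic in $u$ are $O(\epsilon^{2d-2})=o(\epsilon^d)$. Letting $\eta'\downarrow\eta$ slowly as $\epsilon\to0$, we obtain a cutoff face with
\begin{equation}\label{eq:cut}
H\ge d-1+\eta\epsilon^d,\qquad\text{internal angles }\ \vartheta_i+\tfrac12\big(\EE+\eta L+o(1)\big)\epsilon^{d-1}.
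\end{equation}

\noindent\textbf{The edges.}
Next we round all edges, including the two edges of the cutoff face, as described in appendix \ref{app:round}. This gives a compact manifold $M_\epsilon$ whose smooth boundary consists of faces and thin bands. The faces keep their lower bounds on $H$. On a band we have $H\ge\Lambda$. Every curve that crosses a band has
\begin{equation}\label{eq:band}
\int(H-\Lambda)\ge\pi-\theta_{\max}-\epsilon^d,
\end{equation}
where $\theta_{\max}$ is the largest internal angle on the corresponding edge.

Let $N\cong[0,1]\times\mathbb T^{d-2}$ be the cutoff face together with its two bands. Choose a smooth map $\xi:\partial M_\epsilon\to S^1$ that winds once across $N$ and is constant outside $N$. Then $\int_{\partial M_\epsilon}\d\xi\wedge\d y_1\wedge\dots\wedge\d y_{d-2}\ne0$, where the $y_j$ are circle-valued coordinates on the torus.

\medskip\noindent\textbf{The slicing.}
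For $d=2$ we take $S=M_\epsilon$, and (S1) follows from $K_S\ge-1$. For $3\le d\le7$ we use the slicing of \cite{BH}, which we recall. It produces connected orientable manifolds $S_l$ of dimension $l=d,\dots,2$, with $\partial S_l\subset\partial M_\epsilon$, and functions $\varphi_l$ such that
\begin{equation}\label{eq:slice}
P_l:=R_{S_l}-2\nabla^2\varphi_l-|\nabla\varphi_l|^2\ge-d(d-1)+\frac{|\nabla\varphi_l|^2}{d-l},\qquad
H_{\partial S_l}+\partial_\perp\varphi_l=H,
\end{equation}
and $\int_{\partial S_l}\d\xi\wedge\d y_1\wedge\dots\wedge\d y_{l-2}\ne0$. We start with $S_d=M_\epsilon$ and $\varphi_d=0$, reading the fraction as zero.

Given $S_l$, minimize the weighted area $\int e^{\varphi_l}$ in the relative homology class of a level set of $y_{l-2}$. For $l\le7$ the minimizer is smooth and meets $\partial S_l$ orthogonally \cite{Gruter}. Let $S_{l-1}$ be a component whose boundary integral is non-zero. Denote its normal by $\nu$ and its second fundamental form by $A$. By stability, the first eigenfunction $v>0$ of the second variation obeys
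\begin{equation}
-\nabla^2v-\nabla\varphi_l\cdot\nabla v\ge\big(\mathrm{Ric}(\nu,\nu)+|A|^2-\nabla_\nu\nabla_\nu\varphi_l\big)v,\qquad
\partial_\perp v=A_{\partial S_l}(\nu,\nu)\,v .
\end{equation}
Put $\varphi_{l-1}=\varphi_l+\log v$. The boundary condition gives the second relation in \eqref{eq:slice}. The Gauss equation and $\operatorname{tr}A=-\partial_\nu\varphi_l$ give $P_{l-1}\ge P_l+|\nabla\log v|^2$. The first relation then follows from
\begin{equation}
\frac{|\nabla\varphi_l|^2}{d-l}+|\nabla\log v|^2\ge\frac{|\nabla\varphi_{l-1}|^2}{d-l+1}.
\end{equation}

We take $S=S_2$. For a warped product in any dimension, \eqref{eq:slice} with $l=2$ holds directly on the base, with the sum of the warping exponents as the weight. To obtain (S1), multiply \eqref{eq:slice} by $f/2$, integrate by parts, and use
\begin{equation}
\nabla f\cdot\nabla\varphi-\frac{d-1}{2(d-2)}f|\nabla\varphi|^2\le\frac{d-2}{2(d-1)}\frac{|\nabla f|^2}f .
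\end{equation}

\noindent\textbf{The arcs.}
Choose an oriented component $\gamma$ of $\partial S$ with $\int_\gamma\d\xi>0$. It crosses $N$ from side $1$ to side $2$ more often than in the opposite direction. So some crossing $I_0$ in this direction is followed, in cyclic order, by another such crossing, which may be $I_0$ itself. In between, $\gamma$ passes from a face $2$ to a face $1$ without crossing $N$. Its first arrival at a face $1$ therefore completes a crossing $I_*$ of a defect band.

Let $I_2$ be the arc from $I_0$ to $I_*$, and let $I_1$ be the rest of $\gamma$. In the conventional model, let $I_*$ be any point outside $I_0$. Since $H>(d-1)\TT_2$ on $N$ and on all bands, (S2) holds. For $d\ge3$, (S3) follows from \eqref{eq:cut} and \eqref{eq:band}. For $d=2$ it follows by integrating \eqref{eq:eb} over the cutoff interval and using \eqref{eq:band}.

\subsection{A Distance Adapted to the Branes}

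Let $a:\partial S\to[0,\pi]$ be measurable, and put $n_a=\sin\max(a,\frac\pi2)$. Consider paths made of finitely many pieces. A piece is either a curve in $S$, whose cost is its length, or a boundary arc, whose cost is $\int n_a\,\d s$. Let $D_a(p,p')$ be the infimum of the cost of paths from $p$ to $p'$. Loops can be removed, so that no boundary arc is used twice. Hence
\begin{equation}\label{eq:Dcont}
|D_a-D_{\tilde a}|\le\|a-\tilde a\|_{L^1}.
\end{equation}

Given two sources $p_0,p_1\in\gamma$ with heights $r_0\ge r_1$, define
\begin{equation}\label{eq:rho}
\rho=\max_{j=0,1}\big(r_j-D_a(p_j,\cdot)\big).
\end{equation}
This function is $1$-Lipschitz, and it is constant on any arc where $a=\pi$. A single source corresponds to $p_1=p_0$ and $r_1=r_0$. We also define
\begin{equation}\label{eq:k}
\begin{gathered}
r_S=\min_S\rho,\qquad r_\gamma=\min_\gamma\rho,\qquad
r_\cup=\min\big\{r_1,\tfrac12\big(r_0+r_1-D_a(p_0,p_1)\big)\big\},\\
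k(r)=1+\mathbf 1_{\{r_\cup<r<r_1\}}-\mathbf 1_{\{r_S<r<r_\gamma\}} .
\end{gathered}
\end{equation}
For $r_\cup<r<r_1$ the set $\{\rho>r\}$ has one component around each source. In particular, if $r_\cup<r_1$, then every arc from $p_0$ to $p_1$ contains a point with $\rho\le r_\cup$.

In appendix \ref{app:GB} we prove that every smooth, positive, non-decreasing function $\Phi$ on $[r_S,r_0]$ satisfies
\begin{equation}\label{eq:GB}
\int_S\big(K_S\Phi(\rho)+\Phi''(\rho)\big)
+\oint_{\partial S}\Big(\kappa\,\Phi(\rho)+\Phi'(\rho)\big(\cos a+a|\partial_s\rho|\big)\Big)
\le2\pi\Phi(r_S)+2\pi\int_{r_S}^{r_0}\Phi'k\,\d r .
\end{equation}

We apply this to functions $F$ and $\Phi$ that obey
\begin{equation}\label{eq:Fineq}
0\le(d-1)F\le\Lambda,\qquad \Phi'=(d-1)F\Phi,\qquad F'\ge\frac d2(1-F^2).
\end{equation}
We require the angle function to be self-consistent, in the sense that
\begin{equation}\label{eq:self}
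a=\pi\ \text{on }I_0\cup I_*,\qquad a=a_2(\rho)\ \text{on }I_2,\qquad a=a_1(\rho)\ \text{on the rest of }\partial S .
\end{equation}
We place $p_0$ on $I_0$, and the second source, if there is one, on $I_*$. The existence of such a $\rho$ is shown in the next subsection. It equals $r_0$ on $I_0$ and takes a constant value $\rc$ on $I_*$.

By \eqref{eq:Fineq}, we have $\Phi''\ge\frac{d(d-1)}2\Phi+\frac{d-2}{2(d-1)}\Phi'^2/\Phi$. We can therefore combine \eqref{eq:GB} with (S1) for $f=\Phi(\rho)$. After using the one-dimensional area formula on the term with $|\partial_s\rho|$, we get
\begin{equation}
\oint_{\partial S}\Phi(\rho)\big(H+(d-1)F(\rho)\cos a\big)\le2\pi\Phi(r_0)-\int_{r_S}^{r_0}\Phi'\Big(2\pi(1-k)+\sum_{\rho(s)=r}a(s)\Big)\d r .
\end{equation}
By (S2) and \eqref{eq:aprop}, the integrand on the left is non-negative outside $I_0\cup I_*$. The arc $I_*$ contributes at least $m\Phi(\rc)-\epsilon^d\Phi(r_0)$. Thus
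\begin{equation}\label{eq:master}
\Phi(r_0)\Big[\int_{I_0}\big(H-(d-1)F(r_0)\big)+m-2\pi-\epsilon^d\Big]\le-\int_{r_S}^{r_0}\Phi'\,\Theta\,\d r,
\end{equation}
where
\begin{equation}
\Theta(r):=2\pi\big(1-k(r)\big)+\sum_{\rho(s)=r}a(s)-m\,\mathbf 1_{\{r>\rc\}} .
\end{equation}

We bound $\Theta$ by counting how often $\gamma$ passes through the level $r$. For almost every $r\in(r_S,r_0)$, one of the following holds.
\begin{itemize}
\item[(i)] $r>\rc$. Then $k=1$, and both $I_1$ and $I_2$ pass through the level. So $\Theta\ge a_1+a_2-m$.
\item[(ii)] $r<\rc$ and $k\le1$. Either $r<r_\gamma$ and $k=0$, or $\gamma$ passes through the level at least twice. In both situations $\Theta\ge2a_1$.
\item[(iii)] $k=2$. This needs two sources and $r<r_1\le\rc$. Each of $I_1$ and $I_2$ passes through the level at least twice. So $\Theta\ge2a_1+2a_2-2\pi$.
\end{itemize}
These are the three expressions that make up $\Theta_0$ in the static solutions.

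\subsection{Comparison with the Static Solution}

\noindent\textbf{Attractive branch.}
Suppose that the parameters belong to case A, B or C with $\mu=1$. We do not assume $w>0$. We take $F$ and $\Phi$ from the soliton, and we set $\eta=0$ and $\Lambda=d$. In cases A and B we use a single source. In case C we add a source on $I_*$ of height $r_1=\min(r_*,r_0)$.

We need a solution of \eqref{eq:self} whose depth matches that of the static solution, $r_S=\rb$. Let $\sigma$ be a continuous function on $\partial S$, and let $r_0\in[\rb,\rb+\operatorname{diam}S]$. Define $a$ by \eqref{eq:self}, with $\max(\sigma,\rb)$ in place of $\rho$, and then define $\rho$ by \eqref{eq:rho}. Since $0\le r_0-r_S\le\operatorname{diam}S$, the map
\begin{equation}
(\sigma,r_0)\longmapsto\big(\rho|_{\partial S},\ \rb+r_0-r_S\big)
\end{equation}
sends this closed convex set into itself. It is continuous by \eqref{eq:Dcont}. Its image is precompact, because $\rho$ is bounded and $1$-Lipschitz. Schauder's theorem gives a fixed point, which is the solution we need.

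We claim that $\Theta\ge\Theta_0$ at almost every level in $(\rb,r_0)$. For $r>r_*$, alternative (iii) does not occur, and $2a_1\ge a_1+a_2-m$ by \eqref{eq:order}. This settles case A, and it leaves the levels $r<r_*$ in cases B and C.

In case B, alternative (ii) gives the claim directly. If (i) holds, then $F(r)\ge\TT_2$. Otherwise we would have $a=\pi$ on the part of $I_2$ where $\rho<r$. Then $\rho$ would be locally constant there and could not descend from $r$ to $\rc$. Since also $F(r)\ge-\TT_1$, we have $F(r)\ge F_t$. So \eqref{eq:order} gives $\Theta\ge a_1+a_2-m\ge2a_1$.

In case C we have $r<r_1\le\rc$, so (ii) or (iii) holds. Both give $\Theta\ge2a_1+2a_2-2\pi$. This proves the claim.

Adding $\Phi(r_0)\Theta_0(\infty)$ to both sides of \eqref{eq:master}, we arrive at
\begin{equation}\label{eq:final}
\Phi(r_0)\Big[\int_{I_0}\big(H-(d-1)F(r_0)\big)-(2\pi-\vartheta_1-\vartheta_2)-\epsilon^d\Big]\le J(r_0).
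\end{equation}
Define $\lambda>0$ by $\Phi(r_0)=(\lambda\epsilon)^{1-d}$. Then $1-F(r_0)\ge\frac12(\lambda\epsilon)^d$, and (S3) turns \eqref{eq:final} into
\begin{equation}
\EE+o(1)\ge\frac{d-1}2\big(L-o(1)\big)\lambda^d-J(r_0)\lambda^{d-1}.
\end{equation}
The function $J$ is bounded, so $\lambda$ stays bounded as $\epsilon\to0$. Hence $r_0\to\infty$, and $J(r_0)\to\frac d2w$ by \eqref{eq:wdef}. We conclude that
\begin{equation}
\EE\ge\min_{\lambda\ge0}\Big(\frac{d-1}2L\lambda^d-\frac d2w\lambda^{d-1}\Big)=-\frac{\max(w,0)^d}{2L^{d-1}},
\end{equation}
which is \eqref{eq:E0}.

\medskip\noindent\textbf{Repulsive branch.}
Now let $\TT_1+\TT_2<0$ and $\theta_0<\theta_-$, so that $\mu=-1$ and $w<0$. We take $F$ and $\Phi$ from the static solution for $r\ge r_*$. We extend them to all real $r$ by solving \eqref{eq:FPhi}, with the right side of the first equation multiplied by a smooth cutoff. The cutoff takes values in $[0,1]$, equals $1$ for $r\ge r_*$, and vanishes for $r\le r_*/2$. Then $F>1$ is bounded and non-increasing, and \eqref{eq:Fineq} holds for large $\Lambda$.

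This time we prescribe the height of the source. We set
\begin{equation}
\lambda=\frac{|w|}L,\qquad\eta=\frac{d-1}2\lambda^d,\qquad\Phi(r_0)=(\lambda\epsilon)^{1-d}.
\end{equation}
With a single source, Schauder's theorem applied to $\sigma\mapsto\rho|_{\partial S}$ solves \eqref{eq:self}. No truncation of $\sigma$ is needed, since the $a_i$ are defined at all levels.

The function $a_1+a_2-m$ is non-positive for $r\ge r_*$ and non-negative for $r\le r_*$. By (i) and (ii), $\Theta\ge\Theta_0$ above $r_*$ and $\Theta\ge0$ below it. Since $\Theta_0\le0$, we get $\int_{r_S}^{r_0}\Phi'\Theta\ge\int_{r_*}^{r_0}\Phi'\Theta_0$ whatever the value of $r_S$. So \eqref{eq:final} holds again. Using $(d-1)F(r_0)\le d-1+\eta\epsilon^d$ and (S3), and sending $\epsilon\to0$, we find
\begin{equation}
\EE\ge\frac d2|w|\lambda^{d-1}-\frac{d-1}2L\lambda^d=\frac{|w|^d}{2L^{d-1}} .
\end{equation}

\noindent\textbf{Remaining parameters.}
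We are left with $\theta_0=\theta_-$ for $\TT_1+\TT_2<0$, and $\theta_0\le\theta_-$ for $\TT_1+\TT_2>0$. Here $E_0=0$. Data that are admissible for $\theta_0$ are also admissible for any larger angle. We apply the attractive bound at an angle slightly above $\theta_-$ and let that angle decrease to $\theta_-$. Since $w(\theta_-)\le0$ in both situations (see \eqref{eq:wminus}), we obtain $E\ge0$. This completes the proof of the theorem.

\section{Light Defects}\label{sec:light}

In this section we examine the neighborhood of the critical defect tension $m=\vartheta_2-\vartheta_1$. We assume $\TT_1<\TT_2$ and $w_{\TT_1}>0$. The second condition is automatic if $d=2$ or $\TT_1\le0$.

\medskip\noindent\textbf{Below the critical tension.}
For $\theta_+<\theta_0<\pi$, no static solution was found in \cite{MM}. In this range the energy of admissible data is unbounded below. To see this, take the smooth solution of tension $\TT_1$ and cut one of its branches at a small value $z=\delta$. Continue to the AdS boundary along the hypersurface
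\begin{equation}
-F\cos a=\TT_2+Cz^{d-1}.
\end{equation}
By \eqref{eq:Y}, its time slice has $H=(d-1)\TT_2$ for any $C$. We fix $C$ by requiring $a=a_1+m$ at $z=\delta$, so that the internal angle is $\theta_0$. These data are admissible and contain no matter.

As $\delta\to0$, the width tends to $w_{\TT_1}$, while $C\delta^{d-1}\to\cos\vartheta_2-\cos(\vartheta_1+m)<0$. Since $b_2=C/\sin\vartheta_2$, we find $L^{d-1}E/V\to-\infty$. The hypothesis $\theta_0\le\theta_+$ is therefore optimal for the class of section \ref{sec:dual}. Note that this example uses the freedom $c_2\ne0$.

\medskip\noindent\textbf{Just above the critical tension.}
In case B we can cut both branches of $\Sigma_1$ at $r_*$ and continue each of them by $\Sigma_2$. This gives a static solution with two defects and with boundary condition $2$ on both sides. In the units of \eqref{eq:metric} its width is $2w-w_{\TT_1}$, and it exists when this is positive.

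As $\theta_0\uparrow\theta_+$, this width tends to $w_{\TT_1}$. For $d\ge3$ we have $w_{\TT_1}>\max(w_{\TT_2},0)$. So for a nearly critical defect, the new solution has lower energy than both the connected and the disconnected conventional solutions of tension $\TT_2$. This does not happen in $d=2$, where $w_\TT=\pi$.

The effect is what reflection positivity leads one to expect \cite{DKPW}. Write the lowest energy between boundaries $i$ and $j$ as $-Vw_{ij}^d/(16\pi G_NL^{d-1})$. The Cauchy--Schwarz inequality, optimized over the position of the reflection plane, gives $2w_{12}\le w_{11}+w_{22}$. Near $\theta_+$ the conventional value of $w_{22}$ would violate this inequality. The solution with two defects saturates it.

\section{Discussion}\label{sec:disc}

We have determined the lowest classical energy of AdS/BCFT on a strip, with or without defects, among admissible initial data in $2\le d\le7$. Matter of positive energy, extra defects, inhomogeneity along the strip and additional topology cannot bring the energy below that of the static solution.

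Several questions remain open. We have assumed that a maximal slice exists. For $d\ge8$ we have treated only warped products, because minimal hypersurfaces can then be singular. We have not classified the data that saturate the bound, which was done for the soliton without branes in \cite{BH2}. We also have not shown that the solution with two defects in section \ref{sec:light} is the minimum in its sector.

It would be interesting to weaken the energy condition, although some condition is necessary. A sourced brane scalar of negative mass squared violates \eqref{eq:constraints}, and it can strengthen the Casimir attraction for $d\ge3$ \cite{DLM}.

\appendix

\section{Rounding the Edges}\label{app:round}

Near an edge, let $f_1$ and $f_2$ be the signed distances to smooth extensions of the two faces, taken negative inside. Let $\omega$ be the angle between $\nabla f_1$ and $\nabla f_2$. On the edge, $\omega=\pi-\theta\in(0,\pi)$. Choose a smooth even function $h$ with $h(\tau)=|\tau|$ for $|\tau|\ge1$, such that $h''$ is positive on $(-1,1)$ and non-increasing in $|\tau|$. We replace the region $\max(f_1,f_2)\le0$ by $f\le0$, where
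\begin{equation}
f=\tfrac12\big(f_1+f_2+\delta\,h(\tau)\big),\qquad\tau=(f_1-f_2)/\delta .
\end{equation}
This changes the boundary only where $|\tau|<1$, which is within a distance $O(\delta)$ of the edge.

Put $p=\frac12(1+h')$ and $\bar p=\min(p,1-p)$. Then
\begin{equation}
\nabla f=p\nabla f_1+(1-p)\nabla f_2,\qquad
\nabla\nabla f=p\nabla\nabla f_1+(1-p)\nabla\nabla f_2+\nabla p\otimes\nabla(f_1-f_2).
\end{equation}
Let $\nabla^T$ denote the gradient along $f=0$. We have $|\nabla^T(f_1-f_2)|=\sin\omega/|\nabla f|$, and $\nabla p$ is a non-negative multiple of $\nabla(f_1-f_2)$. Hence
\begin{equation}
H=\frac{\sin\omega}{|\nabla f|^2}|\nabla^Tp|+H_{\rm face}+O(\bar p).
\end{equation}
Here $H_{\rm face}$ is the mean curvature at the closest point of the old boundary, which lies at a distance $O(\delta\bar p)$.

Write the angle between $\nabla f$ and $\nabla f_2$ as $\omega\psi$, so that $\psi(p,\omega)$ runs from $0$ to $1$. Then $\omega\,\partial_p\psi=\sin\omega/|\nabla f|^2$ and $\partial_\omega\psi=O(\bar p)$. The monotonicity of $h''$ gives $\bar p\le h''/2=O(\delta|\nabla^Tp|)$. All error terms can therefore be absorbed, and
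\begin{equation}
H\ge H_{\rm face}+\big(\pi-\theta_{\max}-O(\delta)\big)|\nabla^T\psi| .
\end{equation}

Fix a small $\delta'>0$. We call the set $\delta'\le\psi\le1-\delta'$ the band, and we assign the two margins to the adjacent faces. On the margins $H\ge H_{\rm face}$. On the band, $|\nabla^T\psi|$ is at least a positive constant, depending on $\delta'$, times $1/\delta$. For small $\delta$ this gives $H-\Lambda\ge(\pi-\theta_{\max}-\delta')|\nabla^T\psi|$ on the band. Integrating along a curve that crosses the band, with $\delta'$ small enough, gives \eqref{eq:band}.

\section{The Weighted Gauss--Bonnet Inequality}\label{app:GB}

Here we prove \eqref{eq:GB}. The input is the Fiala--Hartman inequality \cite{Fiala,Hartman,SST}, see also \cite[section 2]{BC}. On a complete, connected, orientable surface of finite topological type, the geodesic ball $B_s$ about a point has piecewise smooth boundary for almost every $s$, and
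\begin{equation}\label{eq:FH}
\frac{\d^2}{\d s^2}\operatorname{Area}(B_s)\le2\pi\chi(B_s)-\int_{B_s}K
\end{equation}
in the sense of distributions.

We make two simplifications. First, \eqref{eq:GB} is linear in $\Phi$, so after adding a small multiple of $r$ we may assume $\Phi'>0$ on $[r_S,r_0]$. We then extend $\Phi$ to a smooth non-decreasing function on $\mathbb R$ that vanishes for very negative $r$. The right side of \eqref{eq:GB} becomes $2\pi\int_{-\infty}^{r_0}\Phi'k$.

Second, we may assume that $a$ is smooth with values in $(0,\pi)$. Indeed, under $L^1$ approximation of $a$, the functions $\rho$ converge uniformly by \eqref{eq:Dcont}, and they remain $1$-Lipschitz. The term $\oint a|\partial_s\Phi(\rho)|$ is then lower semicontinuous, and all other terms converge.

\subsection*{Complete Surfaces}

Attach the cylinders $\partial S\times[0,\infty)$ to $S$, and call the result $X$. Let $\tilde g$ be a smooth complete metric on $X$. Define $\tilde\rho$ and $\tilde k$ by \eqref{eq:rho} and \eqref{eq:k}, with the $\tilde g$-distance in place of $D_a$. Let $\mathcal A(r)$ be the area of $\{\tilde\rho>r\}$. We claim that, as distributions,
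\begin{equation}\label{eq:FH2}
\mathcal A''(r)+\int_{\{\tilde\rho>r\}}\tilde K\le2\pi\tilde k(r)\,\mathbf 1_{\{r<r_0\}} .
\end{equation}

If $r_\cup=r_1$, the second source plays no role, and $\{\tilde\rho>r\}$ is a ball. It is connected, so $\chi\le1$. For $r_S<r<r_\gamma$ the ball contains the separating curve $\gamma$ and omits points on both sides of it. It then has at least two boundary curves, so $\chi\le0$. Thus \eqref{eq:FH2} follows from \eqref{eq:FH}.

Now let $r_\cup<r_1$, so that $r_\gamma\le r_\cup$. For $r>r_\cup$ the set is a disjoint union of at most two balls, and we add their inequalities. For $r<r_\cup$ it is a tubular neighborhood of the compact connected set $Z=\{\tilde\rho\ge r_\cup\}$.

To treat this range, multiply $\tilde g$ by a smooth factor in $(0,1]$. Choose the factor to be $1$ outside the $\delta$-neighborhood of $Z$, and so small near $Z$ that $Z$ has diameter less than $\delta$. The new distance from a point of $Z$ differs from $\dist(Z,\cdot)$ by at most $\delta$. For balls that contain the $\delta$-neighborhood, the factor leaves $\int\tilde K$ unchanged and shifts the area by a constant. We apply the one-source result to these balls and let $\delta\to0$. Level sets of a distance function have zero area, so this gives \eqref{eq:FH2} for $r<r_\cup$.

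Finally, $\mathcal A$ is at most the sum of the areas of the two balls, with equality for $r\ge r_\cup$. The derivative of that sum has no upward jump at $r_\cup$, so neither does $\mathcal A'$. This proves \eqref{eq:FH2}. Integrating it against $\Phi'\ge0$ gives
\begin{equation}\label{eq:X}
\int_X\big(\tilde K\Phi(\tilde\rho)+\Phi''(\tilde\rho)\big)\d\tilde A\le2\pi\int_{-\infty}^{r_0}\Phi'\tilde k\,\d r .
\end{equation}

\subsection*{A Refracting Layer}

We now choose $\tilde g$ so that \eqref{eq:X} tends to \eqref{eq:GB}. Use coordinates $(s,v)$ on the cylinders. Extend the metric of $S$ smoothly as $g=\d v^2+j^2\d s^2$, where $j=1$ for $v\ge\delta$ and $\partial_vj$ is bounded uniformly in $\delta$. At $v=0$ we have $j=1$ and $\partial_vj=\kappa$.

Fix a large number $Q$, and put $\beta_Q=\arcsin(Q^{-1}\sin a)$. Let $\zeta$ be a smooth non-decreasing function that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. We set $\tilde g=n^2g$, where $n=1$ on $S$ and, on the cylinders,
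\begin{equation}
n=\frac{\sin a(s)}{\sin\beta},\qquad\beta=a+(\beta_Q-a)\,\zeta(v/\delta).
\end{equation}
This is Snell's law for a ray whose angle turns from $a$ to $\beta_Q$. We have $n\le Q$, with $n=Q$ for $v\ge2\delta$, and $\min_vn(s,v)=n_a(s)$.

Let $\delta\to0$ at fixed $Q$. An excursion into a cylinder has $\tilde g$-length at least $(1-O(\delta))\int n_a$, taken over a boundary arc that joins its endpoints. Conversely, a boundary arc can be followed inside the layer at heights where $n$ is nearly minimal. This needs finitely many changes of height, each of which costs $O(\delta)$. So the $\tilde g$-distances on $S$ converge to $D_a$. By the Lipschitz bound, $\tilde\rho\to\rho$ uniformly on $S$, and $\tilde\rho(s,v)\to\rho(s)$ uniformly for $v\le2\delta$.

The right side of \eqref{eq:X} and the integral over $S$ therefore converge to their counterparts in \eqref{eq:GB}. The integral of $\Phi''$ over $0<v<2\delta$ is $O(\delta)$. Three contributions remain.

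\medskip\noindent\textbf{The curvature of $g$.}
We have $\tilde K\d\tilde A=(K_g-\nabla^2\log n)\d A$. On the cylinders, $K_g\d A=-\partial_v^2j\,\d v\,\d s$. After one integration by parts, this term contributes $\oint\kappa\,\Phi(\rho)+o(1)$.

\medskip\noindent\textbf{The layer.}
The term with $\log n$ equals $\int\Phi'(\tilde\rho)\nabla\tilde\rho\cdot\nabla\log n$, and it is supported in $\delta\le v\le2\delta$. The $s$-derivatives contribute $O(\delta)$, and $\partial_v\log n=|\partial_v\beta|\cot\beta$. The Cauchy--Schwarz inequality gives
\begin{equation}
|\partial_s\tilde\rho|\sin\beta-\partial_v\tilde\rho\,\cos\beta\le|\nabla\tilde\rho|\le n .
\end{equation}
Up to $O(\delta)$, the term is therefore at least
\begin{equation}
\iint|\partial_v\beta|\Big(|\partial_s\Phi(\tilde\rho)|-\Phi'(\tilde\rho)\frac{\sin a}{\sin^2\beta}\Big)\d v\,\d s .
\end{equation}
We use lower semicontinuity of the weighted variation in $s$ at each fixed $v/\delta$, and then Fatou's lemma. The lower limit is at least
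\begin{equation}
\oint\Phi'(\rho)\big((a-\beta_Q)|\partial_s\rho|+\cos a-Q\cos\beta_Q\big).
\end{equation}

\noindent\textbf{The flat ends.}
Put $v'=Q(v-2\delta)\ge0$. In this region $\tilde\rho$ converges uniformly to
\begin{equation}
\max_{s'}\Big(\rho(s')-\sqrt{v'^2+Q^2(s-s')^2}\Big).
\end{equation}
Since $\rho$ is $1$-Lipschitz, this lies between $\rho(s)-v'$ and $\rho(s)-v'\sqrt{1-Q^{-2}}$. The area element is $Q\,\d v'\d s$. Hence $\int\Phi''(\tilde\rho)\,\d\tilde A$ tends to $Q\oint\Phi'(\rho)+O(1/Q)$.

\medskip
In the sum of the three contributions, the terms of order $Q$ combine into $Q(1-\cos\beta_Q)\Phi'\ge0$. Letting $Q\to\infty$, so that $\beta_Q\to0$, we obtain \eqref{eq:GB}.

\end{document}
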